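\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\prk}{prk}
\DeclareMathOperator{\srk}{srk}
\DeclareMathOperator{\grk}{grk}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\codim}{codim}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\sub}{\subseteq}

\title{Slice rank and partition rank over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

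\begin{document}
\maketitle

\begin{abstract}
Enlarging the ground field can lower the partition rank of a $d$-linear form. Adiprasito, Kazhdan and Ziegler conjectured that it drops by at most a factor depending on $d$, and this is known over perfect fields. We settle the conjecture for all remaining fields $K$, in terms of the degree of imperfection $s=\log_p[K:K^p]$:
\begin{itemize}
\item If $s$ is infinite, the conjecture is false for every $d\ge3$. The ranks over $K$ and over $\Kb$ can differ by a power, whose exponent grows almost linearly with $d$.
\item If $s$ is finite, the rank drops by a bounded factor. The best factor grows exponentially in $s$, at a rate between $d/e$ and $d/e+\sqrt d$.
\item For slice rank, and so for all trilinear forms, we find the exact rate. When $d=3$ it is $1.188\ldots$, the reciprocal of a constant from the cap set problem.
\end{itemize}
One step adapts the substitution argument of Lampert and Moshkovitz for the determinant. As an application, we separate partition rank from geometric rank, and strength from Birch rank, by an unbounded factor in a fixed degree.
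\end{abstract}

\section{Introduction}

An expansion of a multilinear form as a sum of products may become shorter when its coefficients are allowed to come from a larger field. How much shorter can it get?

Let $T\colon V_1\times\cdots\times V_d\to K$ be a $d$-linear form on finite-dimensional vector spaces over a field $K$. Its \emph{partition rank}~\cite{Naslund} $\prk_K(T)$ is the least $r$ such that $T=\sum_{i=1}^r Q_iR_i$, where $Q_i$ and $R_i$ are multilinear forms in complementary nonempty sets of the vector variables. Its \emph{slice rank}~\cite{Tao} $\srk_K(T)$ is the least such $r$ when each product must have a linear factor. The two agree for $d=3$. We write $\prk_L$ and $\srk_L$ for the ranks over an extension $L$, and we put
\[
\kappa_d(K)=\sup_{T\ne0}\frac{\prk_K(T)}{\prk_{\Kb}(T)},\qquad
\sigma_d(K)=\sup_{T\ne0}\frac{\srk_K(T)}{\srk_{\Kb}(T)} .
\]
For matrices both ratios are $1$. In higher degree there is the following \emph{stability conjecture}.

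\begin{conjecture}[Adiprasito--Kazhdan--Ziegler~\cite{AKZ}]\label{conj}
For every $d$ there is a constant $C_d$ such that $\kappa_d(K)\le C_d$ for every field $K$.
\end{conjecture}

Derksen~\cite{Derksen} proved the slice rank version over perfect fields. Baily and Lampert~\cite{BL} obtained linear bounds over number fields and function fields, with a constant that may depend on the field. Bik, Draisma, Lampert and Ziegler~\cite{BDLZ} proved the polynomial bound $\prk_K(T)=O_d(\prk_{\Kb}(T)^{d-1})$ over infinite fields. Most recently, Chen and Ye established the conjecture for infinite perfect fields~\cite{CYinf}. They also proved the partition-versus-analytic rank conjecture~\cite{CYfin}, which by~\cite{CYstab,MZ} gives Conjecture~\ref{conj} for finite fields.

This leaves the imperfect fields. The \emph{degree of imperfection} $s(K)$ of a field of characteristic $p$ is defined by $[K:K^p]=p^{s(K)}$, and $s(K)=0$ in characteristic zero. For example, $\F_p(b_1,\dots,b_s)$ has degree of imperfection $s$. Our first result disproves the conjecture, even if the constant is allowed to depend on $K$.

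\begin{main}[see Theorem~\ref{thm:gap}]\label{main:gap}
Let $d\ge3$, and let $K$ have characteristic $p$ and $s(K)=\infty$. There are $d$-linear forms $T$ of arbitrarily large partition rank with
\[
\prk_K(T)\ge\big(\prk_{\Kb}(T)/d\big)^{\gamma},
\]
where $\gamma=\gamma(p,d)>1$. Moreover, $\gamma(p,d)=\Omega_p(d/\log d)$.
\end{main}

In each positive characteristic, then, the exponent $d-1$ of~\cite{BDLZ} is optimal up to a logarithmic factor. Our second result shows that the degree of imperfection is the only obstruction, and measures its effect.

\begin{main}[see Corollaries~\ref{cor:lower} and~\ref{cor:upper}]\label{main:prk}
Let $d\ge3$, and let $K$ be an infinite field with $s=s(K)<\infty$. Then
\[
\frac1d\Big(\frac de\Big)^{s}\le\kappa_d(K)\le C_d\Big(\frac de+\sqrt d\Big)^{s}.
\]
\end{main}

Thus an infinite field has $\kappa_d(K)<\infty$ if and only if $s(K)<\infty$. For slice rank we can identify the base of the exponential. Put
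\begin{equation}\label{eq:J}
J_d=\min_{\theta\ge0}\int_0^1e^{-\theta(u-1/d)}\,du .
\end{equation}
The number $J_3=0.8414\ldots$ is the limiting constant in the cap set bounds of~\cite{BCC}.

\begin{main}[see Corollaries~\ref{cor:lower} and~\ref{cor:upper}]\label{main:srk}
Let $d\ge3$, and let $K$ be any field with $1\le s=s(K)<\infty$. Then
\[
\sigma_d(K)=J_d^{-s+O_d(\sqrt s)}.
\]
In particular, $\kappa_3(K)=(1.188\ldots)^{s+O(\sqrt s)}$, whatever the characteristic.
\end{main}

One step, Proposition~\ref{prop:full}, adapts the work of Lampert and Moshkovitz~\cite{LM} on the determinant. They substitute vectors that kill summands of a given expansion, and then use a symmetry of the determinant to recognize what remains as a smaller determinant. This detects partition rank that is invisible to geometric rank. We run the same argument on the multiplication form of a field extension, where it loses nothing. If the extension is purely inseparable, the form acquires nilpotents over $\Kb$, and the cap set argument~\cite{CLP,EG,Tao,BCC} gives it a short expansion there. For the upper bounds we use substitution in the opposite direction: we kill all the summands of an expansion over an extension field, and then pass to leading coefficients to return to $K$.

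We do not determine the exact base in Theorem~\ref{main:prk} for $d\ge4$, or the best exponent in Theorem~\ref{main:gap}.

\begin{problem}
Is $\kappa_d(K)=J_d^{-s+o(s)}$ for every $d\ge4$?
\end{problem}

\begin{problem}
Find the infimum of the exponents $\gamma$ for which $\prk_K(T)=O_d(\prk_{\Kb}(T)^\gamma)$ over all infinite fields of characteristic $p$.
\end{problem}

\subsection{Structure versus randomness}

Let $\nabla T\colon V_1\times\cdots\times V_{d-1}\to V_d^*$ be the map $x\mapsto T(x,\cdot)$. The \emph{geometric rank}~\cite{KMZ} $\grk(T)$ is the codimension of the zero set of $\nabla T$ over $\Kb$. It measures how random $T$ is, while partition rank measures how structured it is. Lampert and Moshkovitz showed that the ratio of the two can grow with $d$, and Chen and Zhao~\cite{CZ} strengthened their lower bound for the determinant. Over imperfect fields the ratio can be unbounded already for $d=3$.

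\begin{corollary}[see Corollary~\ref{cor:grk}]
Let $d\ge3$ and let $K$ be infinite. Then $\prk_K=O_{d,K}(\grk)$ on $d$-linear forms if and only if $s(K)<\infty$.
\end{corollary}

There is a similar dichotomy for the strength of polynomials (Corollary~\ref{cor:str}). Inseparability is a known source of trouble there. For instance, $\sum_ib_ix_i^p$ becomes a $p$-th power over $\Kb$, and Bik, Draisma and Snowden~\cite{BDS} assume $s(K)<\infty$ in their qualitative descent theorem for strength. That example needs degree at least $p$. Ours are multilinear, and they exist in degree $3$ however large $p$ is.

\section{Partition rank of a field extension}

Let $L/K$ be a field extension of finite degree $N$, and let $\lambda\colon L\to K$ be a nonzero $K$-linear map. This section computes or bounds the ranks of the $d$-linear form
\[
M_d\colon L^d\to K,\qquad M_d(x_1,\dots,x_d)=\lambda(x_1x_2\cdots x_d).
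\]
Throughout the paper, in an expansion $T=\sum_iQ_iR_i$ we name the factors so that $Q_i$ does not involve $x_d$.

\subsection{Lower bound over the ground field}

\begin{proposition}\label{prop:full}
For every $d\ge2$, $\prk_K(M_d)=\srk_K(M_d)=N$.
\end{proposition}

\begin{proof}
Expanding $x_1$ in a basis gives $\prk_K(M_d)\le\srk_K(M_d)\le N$. We prove that $\prk_K(M_d)\ge N$ by induction on $d$. The bilinear form $M_2$ is nondegenerate because $L$ is a field, so its rank is $N$.

Let $d\ge3$, and suppose that $M_d=\sum_{i=1}^rQ_iR_i$ with $r<N$. Fewer than $N$ of the $Q_i$ are linear forms in $x_1$ alone, so some nonzero $v\in L$ is a common zero of these. Substitute $x_1=v$ and replace $x_2$ by $v^{-1}x_2$. The left side becomes
\[
M_d(v,v^{-1}x_2,x_3,\dots,x_d)=M_{d-1}(x_2,\dots,x_d).
\]
On the right side, the summands in which $Q_i$ involves only $x_1$ vanish. In every other summand $Q_i$ still involves a variable, and $R_i$ still involves $x_d$. Hence $\prk_K(M_{d-1})\le r<N$, contrary to the induction hypothesis.
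\end{proof}

\begin{remark}
In~\cite{LM} the symmetry is the action of $\mathrm{SL}_n$ on tuples of independent vectors, and a substitution may halve the size of the determinant. Here the symmetry is the action of $L^\times$ on nonzero vectors, and a substitution leaves $N$ unchanged.
\end{remark}

\subsection{Upper bound over the algebraic closure}

We use two standard facts about a field $K$ of characteristic $p$. First, for every integer $s\le s(K)$ there are $p$-independent elements $b_1,\dots,b_s\in K$, and then for every power $q$ of $p$ the ring
\begin{equation}\label{eq:L}
L=K[t_1,\dots,t_s]/(t_1^q-b_1,\dots,t_s^q-b_s)
\end{equation}
is a field, of degree $q^s$. Second, if $s=s(K)$ then $L\cong K^{1/q}$.

We also use the description of slice rank by subspaces~\cite{Tao}: $\srk(T)$ is the minimum of $\sum_j\codim Z_j$ over subspaces $Z_j\sub V_j$ such that $T$ vanishes on $Z_1\times\cdots\times Z_d$. Define
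\[
\Gamma_{q,d}=\min_{\theta\ge0}\ \sum_{i=0}^{q-1}\exp\Big(-\theta\Big(\frac i{q-1}-\frac1d\Big)\Big).
\]
For $d\ge3$ the sum equals $q$ at $\theta=0$ and has negative derivative there, so $1<\Gamma_{q,d}<q$. The next proof is the usual slice rank bound for truncated polynomial rings, as in~\cite{BCC}. We write $|\alpha|$ for the sum of the coordinates of a vector $\alpha$.

\begin{lemma}\label{lem:closure}
If $L$ is the field~\eqref{eq:L}, then $\prk_{\Kb}(M_d)\le\srk_{\Kb}(M_d)\le d\,\Gamma_{q,d}^s$.
\end{lemma}

\begin{proof}
Put $z_i=t_i-b_i^{1/q}$. Since $z_i^q=t_i^q-b_i$,
\[
L\otimes_K\Kb=\Kb[z_1,\dots,z_s]/(z_1^q,\dots,z_s^q).
\]
Let $Z$ be the span of the monomials $z^\alpha$ with $|\alpha|>s(q-1)/d$. Every monomial of degree greater than $s(q-1)$ is zero, so any product of $d$ elements of $Z$ is zero. Thus $\srk_{\Kb}(M_d)\le d\codim Z$. For every $\theta\ge0$,
\[
\codim Z\le\sum_{\alpha\in\{0,\dots,q-1\}^s}\exp\Big(-\theta\Big(\frac{|\alpha|}{q-1}-\frac sd\Big)\Big),
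\]
because each monomial outside $Z$ contributes at least $1$. The right side factors over the coordinates, and its minimum is $\Gamma_{q,d}^s$.
\end{proof}

The smallest example has $q=s=2$ and $d=3$. There $\codim Z=1$, so the rank is $4$ over $K$ and at most $3$ over $\Kb$.

\subsection{The gap}

\begin{theorem}\label{thm:gap}
Let $d\ge3$, let $K$ have characteristic $p$ and $s(K)=\infty$, and put $\gamma=\log p/\log\Gamma_{p,d}$. For every $s\ge1$ there is a $d$-linear form $T$ over $K$ with
\[
\prk_K(T)=p^s\ge\big(\prk_{\Kb}(T)/d\big)^\gamma .
\]
The exponent satisfies $\gamma>1$ and $\gamma=\Omega_p(d/\log d)$.
\end{theorem}

\begin{proof}
Take $T=M_d$ for the field~\eqref{eq:L} with $q=p$, and apply Proposition~\ref{prop:full} and Lemma~\ref{lem:closure}. We have $\gamma>1$ because $1<\Gamma_{p,d}<p$. The choice $\theta=(p-1)\ln d$ gives
\[
\Gamma_{p,d}\le d^{(p-1)/d}\sum_{i\ge0}d^{-i}=d^{(p-1)/d}\cdot\frac d{d-1},
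\]
so $\log\Gamma_{p,d}=O_p((\log d)/d)$.
\end{proof}

For $p=2$ one finds $\gamma=1/H(1/d)$, where $H$ is the binary entropy function. Letting $q$ grow instead of $s$ gives the lower bounds in Theorems~\ref{main:prk} and~\ref{main:srk}.

\begin{corollary}\label{cor:lower}
For $d\ge3$ and every integer $1\le s\le s(K)$, both $\kappa_d(K)$ and $\sigma_d(K)$ are at least
\[
\frac1d\,J_d^{-s}\ge\frac1d\Big(\frac de\Big)^s .
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:full} and Lemma~\ref{lem:closure}, both are at least $\frac1d(q/\Gamma_{q,d})^s$ for every power $q$ of $p$. Evaluate the sum defining $\Gamma_{q,d}$ at the minimizer in~\eqref{eq:J}. Divided by $q$, it converges to the integral, so $\limsup_q\Gamma_{q,d}/q\le J_d$. Finally, $\theta=d$ in~\eqref{eq:J} gives $J_d\le e/d$.
\end{proof}

\begin{remark}
The two ranks of $M_d$ can be told apart only by an argument that sees the field $K$. In particular, the inequality $\prk_K\ge\grk$ cannot prove Proposition~\ref{prop:full}. The determinant itself appears in the example. When $q=2$ and $s=d$, the restriction of $M_d$ to the span of $z_1,\dots,z_d$ in every variable is a nonzero multiple of the $d\times d$ determinant.
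\end{remark}

\section{Descending an expansion}

We now bound the rank over $K$ in terms of the rank over a finite extension $L$. The loss will depend on the number of generators of $L/K$, and not on its degree. We first show that a successful substitution strategy yields an expansion. We then transfer a strategy from $L$ to $K$.

\subsection{From substitutions to expansions}

\begin{definition}
A \emph{tower} in $V_1\times\cdots\times V_k$ is a set $S_k$ built as follows. The set $S_0$ is a point, and
\[
S_j=\{(x,x_j):x\in S_{j-1},\ x_j\in Z_j(x)\},
\]
where each $Z_j(x)\sub V_j$ is a linear subspace of codimension at most $c_j$. We say that the tower has codimension at most $c_1+\cdots+c_k$. The dependence of $Z_j(x)$ on $x$ may be arbitrary.
\end{definition}

The next lemma is essentially known. The Taylor expansion in its proof is the argument of Cohen and Moshkovitz~\cite{CM}, and Zariski closures of rational points were used for this purpose by Chen and Ye~\cite{CYinf}. We include the proof to show that $K$ need not be perfect.

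\begin{lemma}\label{lem:tower}
Let $K$ be infinite. If $\nabla T$ vanishes on a tower of codimension at most $c$ in $V_1\times\cdots\times V_{d-1}$, then $\prk_K(T)\le(2^{d-1}-1)c$.
\end{lemma}

\begin{proof}
Let $Y_j$ be the Zariski closure of $S_j$, as a reduced scheme over $K$. Since $K$ is infinite, the fiber of $Y_j\to Y_{j-1}$ over each point of $S_{j-1}$ has dimension at least $\dim V_j-c_j$. The points of $Y_{j-1}$ with such a fiber form a constructible set. This set is dense, so it contains a dense open set. Hence $\dim Y_j\ge\dim Y_{j-1}+\dim V_j-c_j$. It follows that $Y=Y_{d-1}$ has an irreducible component of codimension $c'\le c$.

The regular points of $Y$ on this component form a nonempty open subset of $Y$, which therefore contains a point $y\in S_{d-1}$. Let $\mathcal O$ be the local ring of the ambient affine space at $y$. Both $\mathcal O$ and the local ring of $Y$ at $y$ are regular, so the ideal of $Y$ in $\mathcal O$ has $c'$ generators $g_1,\dots,g_{c'}$. The coordinates of $\nabla T$ lie in this ideal, so
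\[
\nabla T=\sum_{i=1}^{c'}g_ih_i\qquad\text{with }h_i\in\mathcal O\otimes V_d^* .
\]

Because $y$ is a $K$-point, we may substitute $y+x$ and expand both sides as power series in $x=(x_1,\dots,x_{d-1})$ over $K$. For $I\sub[d-1]$, let $g_{i,I}$ and $h_{i,I}$ be the components that have degree one in each $x_j$ with $j\in I$ and degree zero in the others. The component of $\nabla T(y+x)$ with $I=[d-1]$ is $\nabla T(x)$, and $g_{i,\emptyset}=g_i(y)=0$. Therefore
\[
\nabla T=\sum_{i=1}^{c'}\ \sum_{\emptyset\ne I\sub[d-1]}g_{i,I}\,h_{i,[d-1]\setminus I}.
\]
Evaluating at $x_d$ writes $T$ as a sum of $(2^{d-1}-1)c'$ products of the required kind.
\end{proof}

\subsection{Leading coefficients}

For the rest of this section, $L=K(t_1,\dots,t_m)$ is a finite extension of $K$, with $m\ge1$. Put
\[
n_i=[K(t_1,\dots,t_i):K(t_1,\dots,t_{i-1})],\qquad B=\prod_{i=1}^m\{0,\dots,n_i-1\},\qquad N=|B| .
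\]
The monomials $t^\alpha$ with $\alpha\in B$ form a basis of $L$ over $K$. Order $\N^m$ lexicographically, with the last coordinate the most significant.

Let $V$ be a vector space over $K$, and let $x\in V$ and $\alpha\in B$. We say that $X\in V\otimes L$ \emph{begins with} $xt^\alpha$ if
\[
X=xt^\alpha+\sum_{\beta\in B,\ \beta<\alpha}x_\beta t^\beta
\]
for some $x_\beta\in V$. Here $x=0$ is allowed. For a subspace $Z\sub V\otimes L$, define the $K$-subspace
\[
Z[\alpha]=\{x\in V:\text{some element of $Z$ begins with }xt^\alpha\}.
\]

\begin{lemma}\label{lem:lead}
\begin{enumerate}
\item If $Z\sub V\otimes L$ is an $L$-subspace of codimension at most $r$, then
\[
\sum_{\alpha\in B}\codim Z[\alpha]\le rN.
\]
\item Let $F$ be a $k$-linear map over $K$, extended $L$-multilinearly. Suppose that $X_j$ begins with $x_jt^{\alpha_j}$ for each $j$, and that $\alpha_1+\cdots+\alpha_k\in B$. If $F(X_1,\dots,X_k)=0$, then $F(x_1,\dots,x_k)=0$.
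\end{enumerate}
\end{lemma}

\begin{proof}
Filter $Z$ by the largest exponent that occurs. The successive quotients are the spaces $Z[\alpha]$, so $\sum_\alpha\dim Z[\alpha]=\dim_KZ\ge N(\dim V-r)$. This proves (1).

For (2), we claim that every monomial $t^\beta$ with $\beta\in\N^m$ is a $K$-linear combination of monomials $t^\alpha$ with $\alpha\in B$ and $\alpha\le\beta$. Indeed, if $\beta_i\ge n_i$, rewrite $t_i^{n_i}$ using the minimal polynomial of $t_i$ over $K[t_1,\dots,t_{i-1}]$. This lowers the $i$-th exponent and leaves the later ones unchanged, so the claim follows by induction on the well-ordered set $\N^m$.

Now expand $F(X_1,\dots,X_k)$ by multilinearity, and put $\alpha=\sum_j\alpha_j$. One term is $F(x_1,\dots,x_k)t^\alpha$, and every other term has exponent smaller than $\alpha$. By the claim, $F(x_1,\dots,x_k)$ is the coefficient of the basis element $t^\alpha$, so it is zero.
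\end{proof}

\subsection{Partition rank upper bound}

By the first part of Lemma~\ref{lem:lead}, any large set of exponents contains one for which $Z[\alpha]$ has small codimension. By the second part, the exponents that we pick must have their sum in $B$. The next count lets us meet both requirements.

\begin{lemma}\label{lem:count}
Let $\rho_1,\dots,\rho_m$ be positive integers and let $\tau>0$. Among the $\alpha\in\prod_i\{0,\dots,\rho_i-1\}$, the proportion satisfying
\[
\prod_i(\rho_i-\alpha_i)\ge e^{-\tau m}\prod_i\rho_i
\]
is at least $(\tau e^{1-\tau})^m/(e\sqrt m)$.
\end{lemma}

\begin{proof}
Let $u$ be uniform in $(0,1]^m$, and put $\alpha_i=\rho_i-\lceil\rho_iu_i\rceil$. Then $\alpha$ is uniform in the box, and $(\rho_i-\alpha_i)/\rho_i\ge u_i$. Writing $u_i=e^{-w_i}$, the proportion is at least
\[
\Pr\Big[\prod_iu_i\ge e^{-\tau m}\Big]=\int_{w\ge0,\ |w|\le\tau m}e^{-|w|}\,dw\ge e^{-\tau m}\frac{(\tau m)^m}{m!}.
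\]
Now use $m!\le e\sqrt m\,(m/e)^m$.
\end{proof}

\begin{theorem}\label{thm:prk}
Let $K$ be infinite, and put $\beta_d=(d+\frac32\sqrt d+\frac12)/e$. For every $d$-linear form $T$ over $K$,
\[
\prk_K(T)\le2^{d-1}e\sqrt m\,\beta_d^m\prk_L(T).
\]
\end{theorem}

\begin{proof}
Let $T=\sum_{i=1}^rQ_iR_i$ over $L$, with $r=\prk_L(T)$. Assign each $Q_i$ to the last variable that it involves, and let $r_j$ be the number assigned to $x_j$. Then $r_1+\cdots+r_{d-1}=r$. Put $a=\lceil\sqrt d\rceil$ and $A=a+d-1$. Since $A\le d+\sqrt d$,
\begin{equation}\label{eq:beta}
\frac Ae\Big(1+\frac1{2a}\Big)\le\beta_d .
\end{equation}

We build a tower over $K$ one variable at a time. To each point $(x_1,\dots,x_j)\in S_j$ we attach exponents $\alpha_1,\dots,\alpha_j\in B$ and vectors $X_l\in V_l\otimes L$ beginning with $x_lt^{\alpha_l}$, for $l\le j$. We maintain two conditions:
\begin{itemize}
\item[(a)] every $Q_i$ assigned to one of the first $j$ variables vanishes at $(X_1,\dots,X_j)$;
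\item[(b)] the sum $\mu=\alpha_1+\cdots+\alpha_j$ lies in $B$, and $\prod_i(n_i-\mu_i)\ge\big(\frac{A-j}A\big)^mN$.
\end{itemize}
Both hold for $j=0$.

Let $1\le j\le d-1$, and fix a point of $S_{j-1}$ with its attached data and exponent sum $\mu$. Put $k=A-j\ge a$, $\rho_i=n_i-\mu_i$ and $\tau=\ln(1+1/k)$. Let $D$ be the set of exponents counted in Lemma~\ref{lem:count}. Since $e^{-\tau}=k/(k+1)$, any choice of $\alpha_j\in D$ preserves (b). By Lemma~\ref{lem:count} and (b) for $j-1$,
\[
|D|\ge\Big(\frac{k+1}A\Big)^mN\cdot\frac{(\tau e^{1-\tau})^m}{e\sqrt m}
=\frac N{e\sqrt m}\Big(\frac{ek\tau}A\Big)^m\ge\frac N{e\sqrt m\,\beta_d^m}.
\]
The last step uses~\eqref{eq:beta} and $k\ln(1+1/k)\ge(1+\frac1{2k})^{-1}$.

Once $X_1,\dots,X_{j-1}$ are substituted, the $r_j$ forms assigned to $x_j$ become $L$-linear forms on $V_j\otimes L$. Let $Z$ be their common kernel. By Lemma~\ref{lem:lead}(1), some $\alpha_j\in D$ has
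\[
\codim Z[\alpha_j]\le\frac{r_jN}{|D|}\le e\sqrt m\,\beta_d^m\,r_j .
\]
Let $x_j$ range over $Z[\alpha_j]$, and for each $x_j$ choose an $X_j\in Z$ that begins with $x_jt^{\alpha_j}$. This preserves (a) and completes the step.

The resulting tower $S_{d-1}$ has codimension at most $e\sqrt m\,\beta_d^m\,r$. At each of its points all the $Q_i$ vanish on the attached vectors, so $\nabla T(X_1,\dots,X_{d-1})=0$. By (b) and Lemma~\ref{lem:lead}(2), $\nabla T(x_1,\dots,x_{d-1})=0$. Lemma~\ref{lem:tower} finishes the proof.
\end{proof}

\subsection{Slice rank upper bound}

For slice rank, the subspace in one variable does not depend on the vectors chosen in the others. We can therefore choose all the exponents at once, from the best joint distribution. That distribution is supplied by a theorem of Wang and Wang~\cite{WW}. Discrete versions of it underlie the constructions of large multicolored sum-free sets; see~\cite{LS} and the references there.

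\begin{proposition}[Wang--Wang]\label{prop:WW}
Let $f$ be a monotone probability density on $[0,1]$ whose mean lies in $[1/d,1-1/d]$. Then there are $d$ jointly distributed random variables, each with density $f$, whose sum is constant.
\end{proposition}

\begin{theorem}\label{thm:srk}
Let $K$ be any field, let $d\ge3$, and let $\theta_d$ be the minimizer in~\eqref{eq:J}. For every $d$-linear form $T$ over $K$,
\[
\srk_K(T)\le\tfrac43\,e^{\theta_d\sqrt{dm}}\,J_d^{-m}\srk_L(T).
\]
\end{theorem}

\begin{proof}
The integral in~\eqref{eq:J} has negative derivative at $\theta=0$ and tends to infinity with $\theta$. So $\theta_d>0$, and the derivative vanishes at $\theta_d$. This says that the decreasing density
\[
f(u)=e^{-\theta_d(u-1/d)}/J_d
\]
on $[0,1]$ has mean $1/d$. Take $m$ independent copies of the random variables of Proposition~\ref{prop:WW}. We obtain random vectors $u_1,\dots,u_d\in[0,1]^m$ with sum $(1,\dots,1)$, each having density $J_d^{-m}e^{-\theta_d(|u|-m/d)}$.

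Define $\alpha_j$ by $\alpha_{j,i}=\lfloor n_iu_{j,i}\rfloor$. Almost surely no $n_iu_{j,i}$ is an integer, and then $\sum_j\alpha_{j,i}<n_i$ for every $i$. Thus $\alpha_1+\cdots+\alpha_d\in B$ almost surely.

Let $\mathcal E$ be the event that $|u_j|\ge m/d-\sqrt{dm}$ for every $j$. Each $|u_j|$ has mean $m/d$ and variance at most $m/4$, so Chebyshev's inequality and a union bound give $\Pr[\mathcal E]\ge3/4$. At the values allowed by $\mathcal E$, the density of $u_j$ is at most $\Lambda=J_d^{-m}e^{\theta_d\sqrt{dm}}$. Each value of $\alpha_j$ corresponds to a box of volume $1/N$, so
\[
\Pr[\mathcal E\text{ and }\alpha_j=\alpha]\le\Lambda/N\qquad\text{for all $j$ and all }\alpha\in B.
\]

Choose $L$-subspaces $Z_j\sub V_j\otimes L$, with codimensions summing to $r=\srk_L(T)$, on whose product $T$ vanishes. By Lemma~\ref{lem:lead}(1),
\[
\E\Big[\mathbf 1_{\mathcal E}\sum_j\codim Z_j[\alpha_j]\Big]\le\frac\Lambda N\sum_j\sum_{\alpha\in B}\codim Z_j[\alpha]\le\Lambda r .
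\]
So some outcome has $\sum_j\alpha_j\in B$ and $\sum_j\codim Z_j[\alpha_j]\le\frac43\Lambda r$. By Lemma~\ref{lem:lead}(2), $T$ vanishes on $Z_1[\alpha_1]\times\cdots\times Z_d[\alpha_d]$.
\end{proof}

It remains to bound the number of generators.

\begin{corollary}\label{cor:upper}
Let $d\ge3$ and $s=s(K)<\infty$. Then
\[
\sigma_d(K)\le e^{O_d(\sqrt{s+1})}J_d^{-s}.
\]
If $K$ is infinite, then also
\[
\kappa_d(K)\le C_d\Big(\frac de+\sqrt d\Big)^s.
\]
\end{corollary}

\begin{proof}
A shortest expansion over $\Kb$ has finitely many coefficients. We claim that they lie in a finite extension of $K$ with $s+1$ generators. In characteristic zero this is the primitive element theorem. In characteristic $p$, apply that theorem over the perfect field $\bigcup_qK^{1/q}$. It places the coefficients in $K^{1/q}(t_0)$ for some power $q$ of $p$ and some $t_0\in\Kb$, and $K^{1/q}$ has $s$ generators by~\eqref{eq:L}.

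Now apply Theorems~\ref{thm:srk} and~\ref{thm:prk} with $m=s+1$. Since $\beta_d<d/e+\sqrt d$, the factor $\sqrt{s+1}$ in the latter is absorbed.
\end{proof}

Together with Corollary~\ref{cor:lower}, this proves Theorems~\ref{main:prk} and~\ref{main:srk}. (For $s=0$ the lower bound in Theorem~\ref{main:prk} is trivial.)

\section{Separating structure and randomness}

We finish by translating the results into statements about geometric rank and about polynomials.

\subsection{Partition rank and geometric rank}

\begin{corollary}\label{cor:grk}
Let $d\ge3$ and let $K$ be infinite. The supremum of $\prk_K(T)/\grk(T)$ over nonzero $d$-linear forms lies between $\kappa_d(K)$ and $2^{d-1}\kappa_d(K)$. In particular, it is finite if and only if $s(K)<\infty$.
\end{corollary}

\begin{proof}
By~\cite{KMZ} and~\cite{CM}, every $T$ satisfies
\[
\grk(T)\le\prk_{\Kb}(T)\le(2^{d-1}-1)\grk(T).
\]
This gives the first assertion. The second follows from Theorem~\ref{thm:gap} and Corollary~\ref{cor:upper}.
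\end{proof}

\subsection{Strength and Birch rank}

The \emph{strength} $\str_K(f)$ of a homogeneous polynomial $f$ is the least number of products of two forms of positive degree, defined over $K$, that sum to $f$. Its \emph{Birch rank} is the codimension of the common zero set of its partial derivatives over $\Kb$. The Birch rank is at most $2\str_{\Kb}(f)$, because the derivatives vanish wherever all the factors do.

\begin{corollary}\label{cor:str}
Let $d\ge3$, and let $K$ be an infinite field of characteristic zero or greater than $d$. Then $\str_K=O_{d,K}(\str_{\Kb})$ on forms of degree $d$ if and only if $s(K)<\infty$. If $s(K)=\infty$, then strength over $K$ is not bounded linearly by Birch rank.
\end{corollary}

\begin{proof}
Consider a product $gh$ of total degree $d$ in $d$ blocks of variables, where $g$ and $h$ are forms of positive degree. Its component of degree one in every block is a sum of at most $2^d$ products of multilinear forms in complementary nonempty sets of blocks. Hence a $d$-linear form $T$, regarded as a polynomial, satisfies
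\[
\str(T)\le\prk(T)\le2^d\str(T)
\]
over any field. If $s(K)=\infty$, the forms of Theorem~\ref{thm:gap} therefore have $\str_K/\str_{\Kb}$ unbounded. The ratio of $\str_K$ to the Birch rank is then unbounded as well.

Suppose that $s(K)<\infty$. Given $f$ of degree $d$, let $T$ be the component of $f(x_1+\cdots+x_d)$ of degree one in every $x_j$. The first observation gives $\prk_{\Kb}(T)\le2^d\str_{\Kb}(f)$. Since $T(x,\dots,x)=d!\,f(x)$ and $d!\ne0$ in $K$, we get
\[
\str_K(f)\le\prk_K(T)\le\kappa_d(K)\prk_{\Kb}(T)\le2^d\kappa_d(K)\str_{\Kb}(f),
\]
and $\kappa_d(K)$ is finite by Corollary~\ref{cor:upper}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKZ} K.~Adiprasito, D.~Kazhdan and T.~Ziegler, \emph{On the Schmidt and analytic ranks for trilinear forms}, arXiv:2102.03659.

\bibitem{BL} B.~Baily and A.~Lampert, \emph{Strength is bounded linearly by Birch rank}, arXiv:2410.00248.

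\bibitem{BDLZ} A.~Bik, J.~Draisma, A.~Lampert and T.~Ziegler, \emph{Strength and partition rank under limits and field extensions}, preprint, 2025.

\bibitem{BDS} A.~Bik, J.~Draisma and A.~Snowden, \emph{The geometry of polynomial representations in positive characteristic}, preprint, 2024.

\bibitem{BCC} J.~Blasiak, T.~Church, H.~Cohn, J.~Grochow, E.~Naslund, W.~Sawin and C.~Umans, \emph{On cap sets and the group-theoretic approach to matrix multiplication}, Discrete Analysis 2017:3.

\bibitem{CYstab} Q.~Chen and K.~Ye, \emph{Stability of ranks under field extensions}, preprint, 2024.

\bibitem{CYinf} Q.~Chen and K.~Ye, \emph{Geometry of multilinear varieties over infinite fields and its applications}, arXiv:2605.04859.

\bibitem{CYfin} Q.~Chen and K.~Ye, \emph{Partition rank and analytic rank over finite field}, arXiv:2611.30721.

\bibitem{CZ} Q.~Chen and Y.~Zhao, \emph{Lower bounds on the strength of the determinant}, arXiv:2607.21015.

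\bibitem{CM} A.~Cohen and G.~Moshkovitz, \emph{Partition and analytic rank are equivalent over large fields}, Duke Math. J. 172 (2023).

\bibitem{CLP} E.~Croot, V.~Lev and P.~Pach, \emph{Progression-free sets in $\mathbb Z_4^n$ are exponentially small}, Ann. of Math. 185 (2017).

\bibitem{Derksen} H.~Derksen, \emph{The $G$-stable rank for tensors and the cap set problem}, Algebra Number Theory 16 (2022).

\bibitem{EG} J.~Ellenberg and D.~Gijswijt, \emph{On large subsets of $\F_q^n$ with no three-term arithmetic progression}, Ann. of Math. 185 (2017).

\bibitem{KMZ} S.~Kopparty, G.~Moshkovitz and J.~Zuiddam, \emph{Geometric rank of tensors and subrank of matrix multiplication}, Discrete Analysis 2023:1.

\bibitem{LM} A.~Lampert and G.~Moshkovitz, \emph{Slice rank and partition rank of the determinant}, arXiv preprint, September 2025.

\bibitem{LS} L.~M.~Lov\'asz and L.~Sauermann, \emph{A lower bound for the $k$-multicolored sum-free problem in $\mathbb Z_m^n$}, Proc. London Math. Soc. 119 (2019).

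\bibitem{MZ} G.~Moshkovitz and D.~G.~Zhu, \emph{Uniform stability of ranks}, preprint, 2024.

\bibitem{Naslund} E.~Naslund, \emph{The partition rank of a tensor and $k$-right corners in $\F_q^n$}, J. Combin. Theory Ser. A 174 (2020).

\bibitem{Tao} T.~Tao, \emph{A symmetric formulation of the Croot--Lev--Pach--Ellenberg--Gijswijt capset bound}, and W.~Sawin and T.~Tao, \emph{Notes on the ``slice rank'' of tensors}, blog posts, 2016.

\bibitem{WW} B.~Wang and R.~Wang, \emph{The complete mixability and convex minimization problems with monotone marginal densities}, J. Multivariate Anal. 102 (2011).

\end{thebibliography}

\end{document}
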